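\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\real}{\operatorname{Re}}

\title{Compactness of Reachable Sets and the Regularity Threshold\\ of the Ball-Marsden-Slemrod Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

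\begin{document}

\maketitle

\begin{abstract}
We prove a compactness principle for semi-linear evolution equations driven by integrable controls. It requires no contraction property, no growth bound, and no uniqueness of solutions.

The principle shows that reachable sets under $L^1$-controls lie in a countable union of compact sets whenever the vector fields are locally Lipschitz or, more generally, locally have a modulus of continuity $\omega$ with $\int_0^1 \rd r/\omega(r)=\infty$. This condition is optimal. For every other modulus and every infinite-dimensional separable Banach space we construct an autonomous single-input system with that modulus which is well-posed in the sense of Hadamard and exactly controllable by bounded controls.
\end{abstract}

\noindent\textbf{Key words.} Reachable sets, semi-linear control systems, Ball-Marsden-Slemrod obstruction, Osgood condition, measure of non-compactness, exact controllability

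\smallskip
\noindent\textbf{AMS subject classifications.} 93B05, 93B03, 93C25, 34G20, 47H08

\section{Introduction}
\label{sec:intro}

Our starting point is a theorem of Dirr \cite{Dirr} which carries the non-controllability result of Ball, Marsden, and Slemrod \cite{BMS} over to semi-linear systems with integrable controls. We remove its global hypotheses and determine exactly which modulus of continuity the vector fields need.

To fix the setting, let $A$ generate a $C^0$-semigroup $(\re^{tA})_{t\ge 0}$ on a real or complex Banach space $X$, and consider
\begin{equation}
\label{eq:system}
\dot x(t)=Ax(t)+f_0\big(t,x(t)\big)+\sum_{i=1}^m u_i(t)f_i\big(t,x(t)\big)\,,\quad x(0)=\xi_0\,.
\end{equation}
The controls $u_i$ are real, and $f_0,\dots,f_m:\Omega\to X$ are continuous on an open subset $\Omega$ of $\RR_0^+\times X$. A \emph{mild solution} on $[0,T]$ is a continuous function $x$ with graph in $\Omega$ such that
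\begin{equation*}
x(t)=\re^{tA}\xi_0+\int_0^t\re^{(t-s)A}\Big(f_0\big(s,x(s)\big)+\sum_{i=1}^m u_i(s)f_i\big(s,x(s)\big)\Big)\,\rd s\,,\quad t\in[0,T]\,.
\end{equation*}
For $p\in[1,\infty]$, the \emph{reachable set} $\cR^p(\xi_0)$ consists of all values of all mild solutions, for all $T\ge0$ and $u\in L^p([0,T],\RR^m)$. Thus $\cR^p(\xi_0)\subset\cR^1(\xi_0)$. The system is \emph{controllable} under $L^p$-controls if $\cR^p(\xi_0)=X$ for every $\xi_0\in X$. We call it \emph{well-posed} if for all $T\ge0$, $\xi_0\in X$ and $u\in L^1([0,T],\RR^m)$ there is exactly one mild solution on $[0,T]$, and the map $(\xi_0,u)\mapsto x$ is continuous from $X\times L^1([0,T],\RR^m)$ to $C([0,T],X)$.

For bilinear systems with a bounded control operator and $p>1$, it was shown in \cite{BMS} that $\cR^p(\xi_0)$ lies in a $\sigma$-compact set, i.e.~in a countable union of compact sets. By Baire's theorem, such a set has empty interior if $\dim X=\infty$. The case $p=1$, left open there, was settled by Boussa\"id, Caponigro, and Chambrion \cite{BCC19,BCC20}. Chambrion and Thomann \cite{ChTh19} added a globally Lipschitz drift $f_0$, and treated cubic wave and Gross-Pitaevskii equations by means of estimates specific to these equations \cite{ChTh19,ChTh20}. Dirr \cite[Sec.~3.2]{Dirr} allowed non-linear control vector fields, and his is the most general abstract result of this kind known to us. Its proof rests on a contraction argument and needs two hypotheses:
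\begin{itemize}
\item The vector fields are Lipschitz on every bounded set. In infinite dimensions this does not follow from local Lipschitz continuity, nor even from analyticity.
\item The vector fields grow at most linearly, which provides a priori bounds.
\end{itemize}
Some regularity is certainly needed. For $\dot x=x/\|x\|^{1/2}$, every curve $t\mapsto (t/2)^2e$ with $\|e\|=1$ is a solution issuing from $0$. But this example only exploits non-uniqueness. Moreover, as observed in \cite{ChTh19}, compactness of the individual Picard iterates uses nothing but continuity. One is therefore led to the following problem:

\medskip
\noindent
{\it Does the obstruction hold for every well-posed system with continuous vector fields? If not, which moduli of continuity enforce it?}

\medskip
We answer both questions. Section \ref{sec:principle} contains a compactness principle, Theorem \ref{thm:principle}, which makes no use of fixed point iterations. In Subsection \ref{subsec:osgood} we deduce the obstruction for all $p\ge1$ and all vector fields which locally have a modulus of continuity $\omega$ satisfying Osgood's condition
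\begin{equation}
\label{eq:osgood}
\int_0^1\frac{\rd r}{\omega(r)}=\infty\,,
\end{equation}
cf.~Theorem \ref{thm:osgood}. There is no growth restriction, and solutions may blow up. In Subsection \ref{subsec:nonosgood} we show that the answer to the first question is negative, and that it is negative as soon as \eqref{eq:osgood} fails. For every such $\omega$, every infinite-dimensional separable Banach space carries a well-posed system
\begin{equation}
\label{eq:single}
\dot x(t)=Ax(t)+u(t)f\big(x(t)\big)
\end{equation}
which is controllable under $L^\infty$-controls, although $A$ has finite rank and $f$ is bounded with modulus $\omega$, cf.~Theorem \ref{thm:nonosgood}. Hence \eqref{eq:osgood} is the exact threshold for every $p\in[1,\infty]$.

Several of our tools have a history. Combining a measure of non-compactness with a scalar integral inequality is a classical method for differential equations and inclusions in Banach spaces \cite{Deimling,KOZ}. There the velocities are usually dominated by one integrable function, which is not the case on a ball of $L^1$. We get around this by using $t+\int_0^t|u|$ as parameter, a device from impulsive control \cite{BR}. On the negative side, Shkarin \cite{Shkarin} showed for a large class of Banach spaces that \eqref{eq:osgood} is optimal for the \emph{existence} of solutions, and H\'ajek and Vivi \cite{HV} realized arbitrary analytic sets as cross-sections of solution funnels, i.e.~through \emph{non-uniqueness}. Vector fields concentrated in tubes around prescribed curves are a familiar tool in this area, see e.g.~\cite{DG}. The difficulty in our construction is to retain existence, uniqueness, and continuous dependence.

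Finally, we stress that all our vector fields map into $X$. For control operators which do not preserve the state space, exact controllability can hold for quite different reasons \cite{BL}, and we do not discuss such systems.

\section{Compactness Principle for Controlled Trajectories}
\label{sec:principle}

\subsection*{Notation and Preliminaries}

Products of normed spaces carry the maximum norm. We write $B_r(z)$ and $K_r(z)$ for open and closed balls, $\pi:\RR_0^+\times X\to X$ for the projection, and $s_+:=\max\{s,0\}$.

A \emph{modulus} is a continuous concave function $\omega:\RR_0^+\to\RR_0^+$ which vanishes precisely at $0$. Every modulus is non-decreasing and subadditive, and $\omega(r)/r$ is non-increasing. An \emph{Osgood modulus} is one which satisfies \eqref{eq:osgood}.

For bounded $S\subset X$, the \emph{Hausdorff measure of non-compactness} $\chi(S)$ is the infimum of all $\varepsilon>0$ such that finitely many balls of radius $\varepsilon$ cover $S$. It is monotone, vanishes exactly on relatively compact sets, and satisfies
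\begin{equation*}
\begin{aligned}
\chi(S\cup S')&=\max\{\chi(S),\chi(S')\}\,, & \chi(S+S')&\le\chi(S)+\chi(S')\,,\\
\chi(\lambda S)&=|\lambda|\chi(S)\,, & \chi(\cconv\, S)&=\chi(S)\,,
\end{aligned}
\end{equation*}
see e.g.~\cite{KOZ}.

Let $F$ assign a set $F(t,\xi)\subset X$ to each $(t,\xi)\in\Omega$, and let $F(S)$ denote the union of these sets over $S\subset\Omega$. An \emph{$F$-trajectory} consists of a time $T\ge 0$, a function $x\in C([0,T],X)$ with graph in $\Omega$, a scalar function $v\in L^1([0,T],\RR)$ with $v\ge1$, and a function $y\in L^\infty([0,T],X)$ with $y(s)\in F(s,x(s))$ almost everywhere, such that
\begin{equation}
\label{eq:trajectory}
x(t)=\re^{(t-t_0)A}x(t_0)+\int_{t_0}^t\re^{(t-s)A}v(s)y(s)\,\rd s\,,\quad 0\le t_0\le t\le T\,.
\end{equation}
By the semigroup law it suffices to require this for $t_0=0$. We refer to the trajectory simply as $x$, and call
\begin{equation*}
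\sigma_x(t):=\int_0^tv(s)\,\rd s
\end{equation*}
its \emph{cost} at time $t$. The cost is continuous and increases at least as fast as $t$. The \emph{total cost} is $\sigma_x(T)$.

\begin{theorem}[Compactness Principle]
\label{thm:principle}
Suppose that every point of $\Omega$ has a bounded neighborhood $N\subset\Omega$ with the following properties:
\begin{enumerate}
\item[(a)] $F(N)$ is bounded.
\item[(b)] There is an Osgood modulus $\omega$ such that $\chi(F(S))\le\omega\big(\chi(\pi S)\big)$ for all $S\subset N$.
\end{enumerate}
Let $K\subset X$ be compact, let $r>0$, and let $C\subset\Omega$ be a closed subset of $\RR_0^+\times X$ such that $F(C)$ is bounded. Then the values of all $F$-trajectories with $x(0)\in K$, total cost at most $r$, and graph in $C$ form a relatively compact subset of $X$.
\end{theorem}

\noindent
The proof is a continuation argument with respect to the cost. The bound on $F(C)$ shows that compactness cannot be lost in passing to a limit of cost levels. To go beyond a given level, we sort the trajectories into finitely many families, each of which stays for a while in one of the neighborhoods $N$, and apply (b) to each family. We need two standard lemmas.

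\begin{lemma}
\label{lem:orbit}
Let $M:=\sup_{t\in[0,r]}\|\re^{tA}\|$ and $E(S):=\{\re^{tA}\xi : t\in[0,r],\ \xi\in S\}$. Then $\chi(E(S))\le M\chi(S)$ for every bounded $S\subset X$.
\end{lemma}

\begin{proof}
If $S\subset P+K_\varepsilon(0)$ with $P$ finite, then $E(S)\subset E(P)+K_{M\varepsilon}(0)$. The set $E(P)$ is compact by strong continuity.
\end{proof}

\begin{lemma}[Osgood]
\label{lem:osgood}
Let $\omega$ be an Osgood modulus and $M>0$. If $\mu:[0,\delta]\to\RR_0^+$ is non-decreasing and $\mu(\tau)\le M\int_0^\tau\omega(\mu(s))\,\rd s$ for all $\tau$, then $\mu=0$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put $\nu(\tau):=\varepsilon+M\int_0^\tau\omega(\mu(s))\,\rd s$. Then $\mu\le\nu$, hence $\dot\nu\le M\omega(\nu)$ almost everywhere and $\int_\varepsilon^{\nu(\delta)}\rd s/\omega(s)\le M\delta$. If $\mu(\delta)>0$, this contradicts \eqref{eq:osgood} as $\varepsilon\to0$.
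\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
Let $\cT$ be the family of trajectories in question, let $\kappa$ be a bound for the norms of the elements of $F(C)$, and let $M$ and $E$ be as in Lemma \ref{lem:orbit}. For $\sigma\in[0,r]$ put
\begin{equation*}
R(\sigma):=\big\{(t,x(t)) : x\in\cT,\ \sigma_x(t)\le\sigma\big\}\subset[0,r]\times X\,.
\end{equation*}
These sets increase with $\sigma$, and $R(0)\subset\{0\}\times K$. Let $\sigma_*$ be the supremum of all $\sigma$ for which $R(\sigma)$ is relatively compact. By \eqref{eq:trajectory},
\begin{equation}
\label{eq:short}
\big\|x(t)-\re^{(t-t_0)A}x(t_0)\big\|\le M\kappa\big(\sigma_x(t)-\sigma_x(t_0)\big)\quad\text{for $x\in\cT$ and $t_0\le t$.}
\end{equation}
For $\sigma<\sigma_*$ this gives $\pi R(\sigma_*)\subset E(\pi R(\sigma))+K_{M\kappa(\sigma_*-\sigma)}(0)$, and thus $\chi(\pi R(\sigma_*))\le M\kappa(\sigma_*-\sigma)$. It follows that $R(\sigma_*)$ is relatively compact. It remains to exclude $\sigma_*<r$.

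\medskip
\noindent
Assume $\sigma_*<r$. The closure $L$ of $R(\sigma_*)$ is a compact subset of $C\subset\Omega$. Hence there are neighborhoods $N_1,\dots,N_k$ as in the hypothesis and a number $\rho>0$ such that, for each $z\in L$, the ball $B_\rho(z)$ of $\RR_0^+\times X$ lies in some $N_j$. As $\pi L$ is compact, we can choose $0<\delta<\min\{\rho,r-\sigma_*\}$ with
\begin{equation*}
\|\re^{hA}\xi-\xi\|+M\kappa\delta<\rho\quad\text{for all $h\in[0,\delta]$ and $\xi\in\pi L$.}
\end{equation*}
Let $x\in\cT$ have total cost greater than $\sigma_*$, and let $t_x$ be the time at which its cost equals $\sigma_*$. If $\sigma_*\le\sigma_x(t)\le\sigma_*+\delta$, then $t-t_x\le\delta$, and \eqref{eq:short} shows that $(t,x(t))\in B_\rho(t_x,x(t_x))$. So this whole part of the graph lies in a single $N_j$. Let $\cT_j$ be the family of those $x$ for which it lies in $N_j$.

\medskip
\noindent
Fix $j$, let $\omega$ be the modulus belonging to $N_j$, and define for $\tau\in[0,\delta]$
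\begin{equation*}
S_j(\tau):=\big\{(t,x(t)) : x\in\cT_j,\ \sigma_*\le\sigma_x(t)\le\sigma_*+\tau\big\}\subset N_j\,,\qquad \mu(\tau):=\chi\big(\pi S_j(\tau)\big)\,.
\end{equation*}
Take a partition $0=\tau_0<\dots<\tau_n=\tau$ and a point $(t,x(t))\in S_j(\tau)$. We use \eqref{eq:trajectory} with $t_0=t_x$ and split the integral according to the interval $[\tau_{i-1},\tau_i]$ which contains $\sigma_x(s)-\sigma_*$. On the $i$-th part, $v$ has integral at most $\tau_i-\tau_{i-1}$, and $\re^{(t-s)A}y(s)\in E(F(S_j(\tau_i)))$ almost everywhere. The mean value theorem for Bochner integrals yields
\begin{equation*}
\pi S_j(\tau)\subset E(\pi L)+\sum_{i=1}^n(\tau_i-\tau_{i-1})\,\cconv\Big(\{0\}\cup E\big(F(S_j(\tau_i))\big)\Big)\,.
\end{equation*}
By Lemma \ref{lem:orbit} and (b) we obtain $\mu(\tau)\le M\sum_i(\tau_i-\tau_{i-1})\,\omega(\mu(\tau_i))$. The function $\omega\circ\mu$ is monotone and hence Riemann integrable, so refining the partition gives $\mu(\tau)\le M\int_0^\tau\omega(\mu(s))\,\rd s$. Now Lemma \ref{lem:osgood} shows that $\mu(\delta)=0$. Therefore
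\begin{equation*}
R(\sigma_*+\delta)=R(\sigma_*)\cup S_1(\delta)\cup\dots\cup S_k(\delta)
\end{equation*}
is relatively compact, contrary to the definition of $\sigma_*$.
\end{proof}

\noindent
If one only asks for $\sigma$-compactness, the set $C$ and the bound on the cost can be dropped.

\begin{corollary}
\label{cor:sigma}
Let $F$ satisfy conditions (a) and (b) of Theorem \ref{thm:principle} near every point of $\Omega$, and let $K\subset X$ be $\sigma$-compact. Then the values of all $F$-trajectories with $x(0)\in K$ lie in a $\sigma$-compact subset of $X$.
\end{corollary}

\begin{proof}
We may assume that $K$ is compact. Put
\begin{equation*}
C_n:=\big\{z\in\RR_0^+\times X : B_{1/n}(z)\subset\Omega\ \text{ and }\ F(B_{1/n}(z))\subset K_n(0)\big\}\,.
\end{equation*}
This set is closed, because $z_k\to z$ implies $B_{1/n}(z)\subset\bigcup_kB_{1/n}(z_k)$. By (a), every compact subset of $\Omega$ lies in $C_n$ for all large $n$. Hence each trajectory has, for some $n$, its graph in $C_n$ and total cost at most $n$. Apply Theorem \ref{thm:principle} for every $n\in\NN$.
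\end{proof}

\section{Applications and the Ball-Marsden-Slemrod Obstruction}
\label{sec:applications}

We return to system \eqref{eq:system}. Subsection \ref{subsec:osgood} derives the obstruction from the results above. Subsection \ref{subsec:nonosgood} contains the converse construction and can be read on its own. Our hypothesis on the continuous vector fields $f_0,\dots,f_m:\Omega\to X$ is the following.

\medskip
\noindent
\textbf{Assumption A1:} For every point of $\Omega$ there are a neighborhood $N$ and an Osgood modulus $\omega$ such that
\begin{equation*}
\|f_i(t,\xi)-f_i(t,\eta)\|\le\omega(\|\xi-\eta\|)\quad\text{for all $(t,\xi),(t,\eta)\in N$ and $i=0,\dots,m$.}
\end{equation*}

\noindent
A second assumption is needed only for the additional information in Corollary \ref{cor:bounded}.

\medskip
\noindent
\textbf{Assumption A2:} $\Omega=\RR_0^+\times X$, and for every $T\ge0$ there is a constant $c$ with $\|f_i(t,\xi)\|\le c(1+\|\xi\|)$ for all $t\in[0,T]$, $\xi\in X$ and $i=0,\dots,m$.

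\subsection{The Osgood case}
\label{subsec:osgood}

\begin{theorem}
\label{thm:osgood}
Let $A$ generate a $C^0$-semigroup on a Banach space $X$, and let $f_0,\dots,f_m:\Omega\to X$ be continuous and satisfy Assumption (A1). Then, for every $\sigma$-compact set $K\subset X$, the set $\bigcup_{\xi_0\in K}\cR^1(\xi_0)$ lies in a $\sigma$-compact subset of $X$. In particular, if $\dim X=\infty$, all reachable sets $\cR^p(\xi_0)$, $p\in[1,\infty]$, of \eqref{eq:system} are meager and have empty interior.
\end{theorem}

\begin{corollary}
\label{cor:bounded}
Suppose in addition that Assumption (A2) holds. Let $T\ge0$ and $\xi_0\in X$, let $B\subset L^1([0,T],\RR^m)$ be bounded, and let $\mathcal S$ be the set of mild solutions of \eqref{eq:system} on $[0,T]$ with controls in $B$. Then $\{x(t) : x\in\mathcal S,\ t\in[0,T]\}$ is relatively compact in $X$. If $B$ is uniformly integrable, for instance bounded in $L^p$ for some $p>1$, then $\mathcal S$ is relatively compact in $C([0,T],X)$.
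\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a)] Assumption (A1) holds for all locally Lipschitz vector fields, in particular for all $C^1$ vector fields. Thus Theorem \ref{thm:osgood} contains the non-controllability results of \cite[Sec.~3]{Dirr}, and Corollary \ref{cor:bounded} contains the compactness assertions proved there.
\item[(b)] As an illustration, Theorem \ref{thm:osgood} applies to
\begin{equation*}
\ri\partial_t\psi=-\Delta\psi+P_0(\psi,\bar\psi)+u(t)V P_1(\psi,\bar\psi)
\end{equation*}
on the Banach algebra $H^s(\RR^d)$, $s>d/2$, for any $V\in H^s(\RR^d)$ and any polynomials $P_0,P_1$ with $P_0(0,0)=0$. No energy estimate or global existence is required.
\item[(c)] For $p=1$, continuity in $t$ cannot be weakened to bounded measurability, cf.~Appendix \ref{app:example}.
\end{enumerate}
\end{remark}

\noindent
Both results follow by applying Section \ref{sec:principle} to
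\begin{equation}
\label{eq:F}
F(t,\xi):=\conv\{\pm f_0(t,\xi),\dots,\pm f_m(t,\xi)\}\,.
\end{equation}

\begin{lemma}
\label{lem:verify}
Under Assumption (A1), the map \eqref{eq:F} satisfies conditions (a) and (b) of Theorem \ref{thm:principle} near every point of $\Omega$. Every mild solution of \eqref{eq:system} is an $F$-trajectory with $v=1+\sum_{i=1}^m|u_i|$.
\end{lemma}

\begin{proof}
By continuity we may shrink the neighborhood in (A1) to a product $N=J\times B$ of a compact interval and a ball on which all $f_i$ are bounded. This gives (a). Let $S\subset N$ and $\varepsilon>\chi(\pi S)$. There is a finite set $P\subset\pi S$ with $\pi S\subset P+K_{2\varepsilon}(0)$, and hence
\begin{equation*}
f_i(S)\subset f_i(J\times P)+K_{\omega(2\varepsilon)}(0)\,.
\end{equation*}
Since $f_i(J\times P)$ is compact, we get $\chi(F(S))\le\max_i\chi(f_i(S))\le2\omega(\varepsilon)$. Letting $\varepsilon\to\chi(\pi S)$ proves (b) with the Osgood modulus $2\omega$. For the last claim take $y(s):=\big(f_0(s,x(s))+\sum_iu_i(s)f_i(s,x(s))\big)/v(s)$.
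\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osgood}]
The first assertion follows from Lemma \ref{lem:verify} and Corollary \ref{cor:sigma}. If $\dim X=\infty$, compact sets are nowhere dense, and Baire's theorem gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
The total costs of the elements of $\mathcal S$ are uniformly bounded. By (A2) and Gronwall's lemma, all of them take their values in one ball $K_R(0)$. Theorem \ref{thm:principle} with $C=[0,T]\times K_R(0)$ shows that their values lie in a compact set $L$. Next, \eqref{eq:short} gives
\begin{equation*}
\|x(t)-x(t_0)\|\le\sup_{\xi\in L}\|\re^{(t-t_0)A}\xi-\xi\|+M\kappa\int_{t_0}^t\Big(1+\sum_{i=1}^m|u_i(s)|\Big)\,\rd s\,.
\end{equation*}
If $B$ is uniformly integrable, $\mathcal S$ is therefore equicontinuous, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{The non-Osgood case}
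\label{subsec:nonosgood}

\begin{theorem}
\label{thm:nonosgood}
Let $X$ be an infinite-dimensional separable Banach space and $\omega$ a modulus with $\int_0^1\rd r/\omega(r)<\infty$. Then there are a bounded linear operator $A$ of rank at most two and a bounded map $f:X\to X$ with
\begin{equation}
\label{eq:modulus}
\|f(\xi)-f(\eta)\|\le\omega(\|\xi-\eta\|)\quad\text{for all $\xi,\eta\in X$}
\end{equation}
such that system \eqref{eq:single} is well-posed and controllable under $L^\infty$-controls. The time needed to join two states is bounded independently of the states.
\end{theorem}

\noindent
Together, Theorems \ref{thm:osgood} and \ref{thm:nonosgood} solve the problem posed in the introduction.

\begin{corollary}
\label{cor:dichotomy}
Let $X$ be an infinite-dimensional separable Banach space, $\omega$ a modulus, and $p\in[1,\infty]$. The following statements are equivalent:
\begin{enumerate}
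\item[(a)] $\omega$ is an Osgood modulus.
\item[(b)] For every generator $A$ and every $f$ satisfying \eqref{eq:modulus}, each reachable set $\cR^p(\xi_0)$ of \eqref{eq:single} lies in a $\sigma$-compact set.
\item[(c)] No well-posed system \eqref{eq:single} satisfying \eqref{eq:modulus} is controllable under $L^p$-controls.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:osgood} gives (a) $\Rightarrow$ (b), Baire's theorem gives (b) $\Rightarrow$ (c), and Theorem \ref{thm:nonosgood} gives (c) $\Rightarrow$ (a).
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] If $\omega(r)=r|\log r|^\gamma$ for small $r$, with $\gamma\ge0$, the obstruction holds exactly for $\gamma\le1$. In particular, the map $f$ in Theorem \ref{thm:nonosgood} can be chosen H\"older continuous of every exponent less than one.
\item[(b)] For a well-posed system, the reachable set is a countable union of continuous images of the separable spaces $[0,n]\times L^1([0,n],\RR)$. Hence separability of $X$ is necessary. For the same reason, bounded controls cannot be replaced by controls of bounded variation, since these form a $\sigma$-compact subset of $L^1([0,n],\RR)$.
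\end{enumerate}
\end{remark}

\noindent
We now prepare the proof of Theorem \ref{thm:nonosgood}. For a map $g$ defined on a subset of a normed space, let $[g]_\omega$ be the least constant $c$ with $\|g(a)-g(a')\|\le c\,\omega(\|a-a'\|)$ for all $a,a'$. Two rules for estimating this quantity are collected in Lemma \ref{lem:rules} in the appendix. It suffices to achieve $[f]_\omega<\infty$, because a constant factor in $f$ can be absorbed by the control. We may therefore pass to an equivalent norm on $X$ and replace $\omega$ by $\min\{\omega/\omega(1),1\}$. From now on we thus have
\begin{equation*}
\min\{r,1\}\le\omega(r)\le1\quad\text{and}\quad r\le\frac r{\omega(r)}\le G(r):=\int_0^r\frac{\rd s}{\omega(s)}<\infty\quad\text{for $r>0$.}
\end{equation*}
Splitting off finite-dimensional subspaces, we write
\begin{equation*}
X=\CC\times W\,,\qquad W=\RR\times Z\,,
\end{equation*}
where $Z$ is an infinite-dimensional separable real Banach space. If $X$ is complex, the first splitting is taken complex linear and $W$ is then regarded as a real space. Points of $W$ are denoted by $w=(\theta,z)$. We fix a countable dense set $Q\subset Z$ containing $0$.

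The factor $\CC$ will serve as a clock, and most of the work concerns time-dependent equations
\begin{equation}
\label{eq:g}
\dot w(t)=u(t)\,g\big(t,w(t)\big)\,,
\end{equation}
with bounded continuous $g:\RR\times W\to W$. We call $g$ \emph{well-posed} if, on every compact time interval, \eqref{eq:g} has exactly one solution for each initial value and each $u\in L^1$, and this solution depends continuously, in the uniform norm, on the initial value and on $u$. Bounded Lipschitz fields are well-posed, and their solutions are unique in both time directions.

The following lemma is the core of the construction. It provides infinitely many disjoint tubes, each of which can be traversed quickly because $G$ is finite. By itself this would destroy continuous dependence. We therefore interrupt the $n$-th tube by thin walls which can be crossed only by controls resonating with a frequency $\lambda_n\to\infty$. A fixed integrable control crosses a given wall in at most finitely many tubes.

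\begin{lemma}
\label{lem:tubes}
For every $\ell\in(0,1]$ there are a number $b\in(0,\ell^2/4]$ and a field $g:\RR\times W\to W$ with the following properties:
\begin{enumerate}
\item[(i)] $\|g\|_\infty\le6\,\omega(\ell)$ and $[g]_\omega\le42$.
\item[(ii)] $g$ is well-posed.
\item[(iii)] For all $z,\tilde z\in Q$ with $\|z-\tilde z\|\le b$ there is $\delta\in(0,b)$ such that, on any time interval of length $\ell$, some control with $|u|\le1$ steers \eqref{eq:g} from $(\delta,z)$ to $(b-\delta,\tilde z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a_1>a_2>\dots>0$ with $\sum_jG(a_j)\le\ell^2/4000$, and put
\begin{equation*}
b:=2a_1\,,\quad h(\theta):=\min\{\theta,b-\theta\}\,,\quad\delta_n:=4^{-n}b\,,\quad\varepsilon_n:=\frac{\delta_n}{256}\,,\quad\lambda_n:=\frac{2\pi n}{\ell}\,.
\end{equation*}
Then $b\le2G(a_1)\le\ell^2/4$ and $2\varepsilon_n\lambda_n\le1$.

\medskip
\noindent
\emph{Step 1: The tubes.} Let $(z_n,\tilde z_n)$, $n\in\NN$, enumerate the pairs occurring in (iii). By Riesz's lemma we can choose successively unit vectors $e_n\in Z$ at distance $1$ from the span of $z_1,\tilde z_1,\dots,z_n,\tilde z_n,e_1,\dots,e_{n-1}$. For $\theta\in[0,b]$ define
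\begin{equation*}
c_n(\theta):=z_n+\frac{\theta-\delta_n}{b-2\delta_n}(\tilde z_n-z_n)+\frac{(\theta-\delta_n)(b-\delta_n-\theta)}{b}\,e_n\,.
\end{equation*}
Then $c_n(\delta_n)=z_n$, $c_n(b-\delta_n)=\tilde z_n$, $\|c_n'\|\le3$ and $\|c_n''\|=2/b$. If $k<n$ and $h(\theta)>\delta_k/2$, then $h(\theta)>2\delta_n$, and the choice of $e_n$ yields
\begin{equation}
\label{eq:separation}
\|c_n(\theta)-c_k(\theta)\|\ge\frac{\theta(b-\theta)}{4b}\ge\frac{h(\theta)}8\,.
\end{equation}
Hence the open sets
\begin{equation*}
U_n:=\big\{(\theta,z)\in W : h(\theta)>\delta_n/2\,,\ \|z-c_n(\theta)\|<h(\theta)/32\big\}
\end{equation*}
are pairwise disjoint. Put $\rho_n(w):=\dist(w,W\setminus U_n)$. We claim that
\begin{equation}
\label{eq:axis}
\rho_n\big(\theta,c_n(\theta)\big)\ge\frac{h(\theta)}{256}\ge\varepsilon_n\quad\text{for $\theta\in[\delta_n,b-\delta_n]$.}
\end{equation}
Indeed, a point $(\theta',z')$ at distance less than $h(\theta)/256$ from $(\theta,c_n(\theta))$ satisfies $h(\theta')>h(\theta)/2\ge\delta_n/2$ and $\|z'-c_n(\theta')\|<h(\theta)/64<h(\theta')/32$.

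\medskip
\noindent
\emph{Step 2: The field.} The walls of the $n$-th tube are given by the closed set
\begin{equation*}
D_n:=\{0,b\}\cup\bigcup_{j\in\NN}\big\{\theta : |\theta-a_j|\le\varepsilon_na_j\ \text{ or }\ |\theta-(b-a_j)|\le\varepsilon_na_j\big\}\subset[0,b]\,.
\end{equation*}
Let $d_n(\theta):=\dist(\theta,D_n)$, so that $d_n\le h$ on $[0,b]$. Let $\phi(t):=\max\{-1,\min\{1,2\sin t\}\}$. This function is $2\pi$-periodic and $2$-Lipschitz, has mean zero, and equals $1$ on one third of each period. We define a fast and a slow speed by
\begin{equation*}
\alpha_n(w):=\Big(\omega\big(\min\{\rho_n(w),d_n(\theta)\}\big)-\varepsilon_n\Big)_+\,,\qquad\beta_n(w):=\min\{\rho_n(w),\varepsilon_n\}\,,
\end{equation*}
and set
\begin{equation*}
g_n(t,w):=\big(\alpha_n(w)+\beta_n(w)\phi(\lambda_nt)\big)\,\big(1,c_n'(\theta)\big)\,,\qquad g:=\sum_{n\in\NN}g_n\,.
\end{equation*}
Here $c_n'$ is extended to $\RR$ by its values at $0$ and $b$. The field $g_n$ vanishes for $w\notin U_n$. It is bounded and Lipschitz, since $(\omega-\varepsilon_n)_+$ is Lipschitz by concavity of $\omega$.

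The scalar factor of $g_n$ is bounded by $2\omega(b)$. We have $[\alpha_n]_\omega\le1$, and $\beta_n(w)\phi(\lambda_nt)$ is $2$-Lipschitz and bounded by $1$. So the scalar factor has $[\,\cdot\,]_\omega\le3$. The vector factor is bounded by $3$ and is $(2/b)$-Lipschitz. Lemma \ref{lem:rules} now gives $[g_n]_\omega\le21$ and $[g]_\omega\le42$. This proves (i).

\medskip
\noindent
\emph{Step 3: Existence and uniqueness.} Points outside $U_n$ are equilibria of the Lipschitz field $g_n$. Hence a solution for $g_n$ which meets $U_n$ stays in $U_n$ for all times, and is then a solution for $g$. Points outside all tubes give constant solutions. This proves existence.

Conversely, let $w$ be a solution for $g$ with $w(t_1)\in U_n$. On the maximal interval around $t_1$ on which $w$ lies in $U_n$, it coincides with the solution for $g_n$ through $w(t_1)$. The latter never leaves $U_n$, so by continuity this interval is the whole time interval. A solution which meets no tube is constant. This proves uniqueness. We also note that
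\begin{equation}
\label{eq:invariant}
z(t)-c_n(\theta(t))\ \text{ is constant along every solution in $U_n$.}
\end{equation}

\medskip
\noindent
\emph{Step 4: Continuous dependence.} Let $w_0^k=(\theta_0^k,z_0^k)\to w_0=(\theta_0,z_0)$ and $u^k\to u$ in $L^1$, and let $w^k=(\theta^k,z^k)$ and $w$ be the corresponding solutions. By passing to subsequences, it suffices to prove $w^k\to w$ in three cases.

If no $w_0^k$ lies in a tube, then neither does $w_0$, and all solutions are constant. If all $w_0^k$ lie in the same tube $U_n$, then $w_0$ lies in no other tube, and all of $w^k$ and $w$ are solutions for the Lipschitz field $g_n$. In both cases the claim follows.

In the remaining case, $w_0^k\in U_{n_k}$ with $n_1<n_2<\dots$. Then $w_0$ lies in no tube, and $w$ is constant. Since $\|c_n'\|\le 3$, we have $\limsup_k\|z_0-c_{n_k}(\theta_0)\|\le h(\theta_0)/32$. If $h(\theta_0)>0$, this contradicts \eqref{eq:separation}. Thus $\theta_0\in\{0,b\}$. We treat $\theta_0=0$; the other case is the same, with the walls at $b-a_j$. By \eqref{eq:invariant}, $\|w^k(t)-w_0^k\|\le3|\theta^k(t)-\theta_0^k|$. So it suffices to show that $\max_t\theta^k(t)\to0$.

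Fix $j$, and take $k$ so large that $\theta_0^k<a_j$. Write $n=n_k$, and suppose that $\theta^k$ reaches the level $(1+\varepsilon_n)a_j$. Then there is a time interval $[t_1,t_2]$ on which $\theta^k$ stays in the wall $[a_j,(1+\varepsilon_n)a_j]$ and passes from its left to its right end point. There $\alpha_n$ vanishes, and by \eqref{eq:invariant}
\begin{equation*}
\dot\theta^k(t)=u^k(t)\,\phi(\lambda_nt)\,\beta\big(\theta^k(t)\big)
\end{equation*}
for a continuous function $\beta$ on the wall with $0<\beta\le\varepsilon_n$. Separating variables, we get
\begin{equation*}
a_j\le\int_{a_j}^{(1+\varepsilon_n)a_j}\frac{\rd\theta}{\beta(\theta)}=\int_{t_1}^{t_2}u^k(t)\phi(\lambda_nt)\,\rd t\le\|u^k-u\|_1+\sup_{s,s'}\Big|\int_s^{s'}u(t)\phi(\lambda_{n_k}t)\,\rd t\Big|\,.
\end{equation*}
The right-hand side tends to zero as $k\to\infty$. Indeed, the supremum tends to zero for step functions $u$ because $\phi$ has a bounded primitive, and then for all $u\in L^1$ by density. Hence $\max_t\theta^k(t)\le2a_j$ for all large $k$. As $a_j\to0$, this proves (ii).

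\medskip
\noindent
\emph{Step 5: Steering.} Let $(z,\tilde z)=(z_n,\tilde z_n)$. By \eqref{eq:axis}, for $\theta\in[\delta_n,b-\delta_n]$ we have
\begin{equation*}
s_n(\theta):=(\alpha_n+\beta_n)\big(\theta,c_n(\theta)\big)\ge\max\Big\{\varepsilon_n\,,\frac{\omega(d_n(\theta))}{256}\Big\}\,.
\end{equation*}
The set $D_n$ has measure at most $4\varepsilon_n\sum_ja_j$. Its complement in $[0,b]$ consists of at most one interval in each of the gaps $(a_{j+1},a_j)$ and $(b-a_j,b-a_{j+1})$. Such an interval contributes at most $2G(a_j)$ to the integral of $1/\omega(d_n)$. Therefore
\begin{equation*}
\tau_n:=\int_{\delta_n}^{b-\delta_n}\frac{\rd\theta}{s_n(\theta)}\le4\sum_ja_j+1024\sum_jG(a_j)\le\frac{1028}{4000}\,\ell^2<\frac\ell3\,.
\end{equation*}
In any interval of length $\ell$, the set $\{t : \phi(\lambda_nt)=1\}$ has measure $\ell/3$. Put $u:=3\tau_n/\ell$ on this set and $u:=0$ elsewhere. The solution starting at $(\delta_n,z_n)$ has the form $(\theta(t),c_n(\theta(t)))$ with $\dot\theta=u\,s_n(\theta)$. Since $\int u=\tau_n$, it ends at $(b-\delta_n,\tilde z_n)$. This proves (iii).
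\end{proof}

\noindent
Next we run infinitely many such fields one after the other. It is important that the switching times accumulate only from the left.

\begin{proposition}
\label{prop:timedependent}
There is a bounded well-posed field $g:\RR\times W\to W$ with $[g]_\omega<\infty$ such that \eqref{eq:g} can be steered, on the time interval $[0,1]$ and by a bounded control, from any point of $W$ to any other.
\end{proposition}

\begin{proof}
Let $\Pi_r$ be the radial retraction of $W$ onto $K_r(0)$, which is $2$-Lipschitz. Put $r_j:=2^{-j}$ and $\ell_k:=2^{-k-4}$. Since $r_j/\omega(r_j)\le2(G(r_j)-G(r_{j+1}))$, we can fix $j_0$ with $\sum_{j\ge j_0}r_j/\omega(r_j)\le1/8$. Starting at time $0$, we place compact intervals side by side in the order
\begin{equation*}
I_1\,;\quad J_{j_0},J_{j_0+1},\dots\,;\quad V_1,T_1,V_2,T_2,\dots\,;\quad I_2,I_3\,.
\end{equation*}
Their lengths, and a field $g_I$ attached to each interval $I$, are as follows:
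\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}
$I$ & $|I|$ & $g_I$\\ \hline
$I_1$, $I_2$ & $1/8$ & $\Pi_1(w)$\\
$J_j$ & $r_j/\omega(r_j)$ & $\omega(r_j)\,\Pi_{r_j}(w)/r_j$\\
$V_k$ & $3\ell_k$ & the constant $(\ell_k,0)$\\
$T_k$ & $3\ell_k$ & the field of Lemma \ref{lem:tubes} for $\ell=\ell_k$\\
$I_3$ & $1/8$ & the constant $(1,0)$
\end{tabular}
\end{center}
We write $b_k\le\ell_k^2/4$ for the number $b$ belonging to $T_k$. The total length of the intervals is at most $7/8$. Each $g_I$ is well-posed and satisfies $\|g_I\|_\infty\le8\,\omega(|I|)$ and $[g_I]_\omega\le42$. For $J_j$ this follows from $r_j\le|J_j|$ and from $\omega(r)\min\{1,d/r\}\le\omega(d)$. Define
\begin{equation*}
\psi_I(t):=\min\big\{1,\,3\dist(t,\RR\setminus I)/|I|\big\}\,,\qquad g(t,w):=\sum_I\psi_I(t)\,g_I(t,w)\,.
\end{equation*}
Then $g$ is bounded, and $[g]_\omega<\infty$ by Lemma \ref{lem:rules}.

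\medskip
\noindent
\emph{Well-posedness.} Controls can be extended by zero and $g$ vanishes for $t\notin[0,1]$, so it suffices to consider the time interval $[0,1]$. On each $I$, \eqref{eq:g} is the equation for $g_I$ with control $\psi_Iu$. Well-posedness is preserved under finite concatenation, so only the two accumulation times need attention. Let $t_*$ be one of them, and suppose that well-posedness is known on $[0,t]$ for all $t<t_*$. Every solution satisfies
\begin{equation*}
\|w(t')-w(t)\|\le\|g\|_\infty\int_t^{t_*}|u(s)|\,\rd s\quad\text{for $t\le t'<t_*$.}
\end{equation*}
Hence it extends uniquely to $t_*$. Along a sequence of controls converging in $L^1$, the right-hand side tends to zero uniformly as $t\to t_*$. This gives continuous dependence on $[0,t_*]$.

\medskip
\noindent
\emph{Controllability.} We use controls supported in the middle thirds of the intervals, where $\psi_I=1$. On $I_1$ and $I_2$, constant controls move a non-zero point to any position on its open ray from the origin. On $I_3$ they change $\theta$ arbitrarily.

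First we use $I_1$ to enter the ball $K_{r_{j_0}}(0)$. If $\|w\|\le r_j$ at the beginning of $J_j$, the control $u=-3\log2$ halves $w$ during $J_j$. Thus $w=0$ at the first accumulation time.

Now let $z^*\in Z$ with $\|z^*\|<b_1/2$. Put $z_0:=0$ and choose $z_k\in Q$ with $\|z_k-z^*\|<\frac12\min\{b_k,b_{k+1}\}$. Then $\|z_k-z_{k-1}\|\le b_k$ for all $k\ge1$. By Lemma \ref{lem:tubes}(iii), on $T_k$ we can steer $(\theta_k,z_{k-1})$ to $(b_k-\theta_k,z_k)$ with $|u|\le1$, for some $\theta_k\in(0,b_k)$. On $V_k$, controls with $|u|\le1$ change $\theta$ by any amount up to $\ell_k^2$. Since $b_{k-1},b_k\le\ell_k^2$, this suffices to pass from the end point on $T_{k-1}$, or from $0$ if $k=1$, to the starting point on $T_k$. At the second accumulation time the state is therefore $(0,z^*)$.

Finally, $I_2$ and $I_3$ allow us to pass from a suitable point of this form to any prescribed point of $W$. The resulting control is bounded.
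\end{proof}

\noindent
It remains to replace the explicit time dependence by the angle of a rotation.

\begin{proof}[Proof of Theorem \ref{thm:nonosgood}]
Let $g$ be as in Proposition \ref{prop:timedependent}. For $\zeta\in\CC$ put
\begin{equation*}
\kappa_1(\zeta):=\min\{1,(1-\real\zeta)_+\}\,,\qquad\kappa_2(\zeta):=\min\{1,(\real\zeta-2)_+\}\,,
\end{equation*}
and define on $X=\CC\times W$
\begin{equation*}
A(\zeta,w):=(\ri\zeta,0)\,,\qquad f(\zeta,w):=\big(\kappa_1(\zeta),\,\kappa_2(\zeta)\,g(\arg\zeta,w)\big)\,.
\end{equation*}
The second component of $f$ is zero for $\real\zeta\le2$. On the half-plane $\real\zeta\ge1$ we take $\arg\zeta\in(-\pi/2,\pi/2)$, which is $1$-Lipschitz there. Hence $f$ is bounded and $[f]_\omega<\infty$. System \eqref{eq:single} reads
\begin{equation*}
\dot\zeta=\ri\zeta+u\,\kappa_1(\zeta)\,,\qquad\dot w=u\,\kappa_2(\zeta)\,g(\arg\zeta,w)\,.
\end{equation*}

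\medskip
\noindent
\emph{Well-posedness.} The equation for $\zeta$ is globally Lipschitz and does not involve $w$, so it is well-posed. Given initial data and a control on $[0,T]$, divide $[0,T]$ into finitely many compact intervals on each of which either $\real\zeta<2$ throughout or $\real\zeta>1$ throughout. The same division works for all nearby data. On an interval of the first kind, $w$ is constant. On an interval $[t_1,t_2]$ of the second kind we have $\dot\zeta=\ri\zeta$, and hence $\arg\zeta(t)=t+s$ with $s:=\arg\zeta(t_1)-t_1$. In the shifted time $\tau=t+s\in[-2,2]$, the equation for $w$ is \eqref{eq:g} with the control
\begin{equation*}
\tilde u(\tau):=\big(u\,\kappa_2(\zeta)\,\mathbf 1_{[t_1,t_2]}\big)(\tau-s)\,.
\end{equation*}
The number $s$ depends continuously on the data, and so does $\tilde u\in L^1([-2,2],\RR)$, because translation is continuous in $L^1$. Existence, uniqueness, and continuous dependence of $w$ on $[t_1,t_2]$ thus follow from the well-posedness of $g$.

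\medskip
\noindent
\emph{Controllability.} We first show that $\zeta$ can be steered from any $\zeta_0$ to any $\zeta_1$ without changing $w$. With $u=0$ we rotate to $\ri|\zeta_0|$. The constant control $u=(|\zeta_0|-|\zeta_1|)/2$ then produces the curve
\begin{equation*}
\zeta(t)=\ri u+\ri\,\re^{\ri t}\,\frac{|\zeta_0|+|\zeta_1|}2\,,\quad t\in[0,\pi]\,,
\end{equation*}
which stays in the half-plane $\real\zeta\le0$, where $\kappa_1=1$ and $\kappa_2=0$. It ends at $-\ri|\zeta_1|$, and a further rotation with $u=0$ leads to $\zeta_1$. This takes less than $5\pi$ units of time.

To join $(\zeta_0,w_0)$ to $(\zeta_1,w_1)$, we first steer to $(6,w_0)$. During the next unit of time we have $\zeta(t)=6\re^{\ri t}$ for every control, because $6\cos1>3$. Thus $\kappa_2(\zeta(t))=1$ and $\arg\zeta(t)=t$, and Proposition \ref{prop:timedependent} provides a bounded control which takes $w_0$ to $w_1$. Finally we steer $\zeta$ to $\zeta_1$. The total time is less than $10\pi+1$.
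\end{proof}

\appendix

\section{Counter-Example for Measurable Time Dependence}
\label{app:example}

Let $X$ be infinite-dimensional and separable, and let $(e_n)_{n\in\NN}$ be dense in its unit sphere. Define $f(t):=e_n$ for $t\in[1-2^{1-n},1-2^{-n})$ and $f(t):=0$ for $t\ge1$. This vector field is bounded, measurable, and independent of the state. Every $\eta\in X$ can be written as $\sum_n\gamma_ne_n$ with $\sum_n|\gamma_n|<\infty$. To see this, choose indices $n_1<n_2<\dots$ and coefficients successively, so that each term at least halves the remaining error. The control which equals $2^n\gamma_n$ on the $n$-th interval is integrable, and it steers $\dot x(t)=u(t)f(t)$ from $0$ to $\eta$. Hence the conclusion of Theorem \ref{thm:osgood} fails for this system.

\section{A Technical Lemma}
\label{app:lemma}

\begin{lemma}
\label{lem:rules}
Let $\omega$ be a modulus, and let all maps below be defined on the same subset of a normed space.
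\begin{enumerate}
\item[(a)] Suppose that one of the maps $\varphi$ and $g$ is real-valued. If $\|\varphi\|_\infty\le c_1$, if $\varphi$ is $(c_1/\ell)$-Lipschitz for some $\ell>0$, and if $\|g\|_\infty\le c_2\,\omega(\ell)$, then $[\varphi g]_\omega\le c_1([g]_\omega+2c_2)$.
\item[(b)] If the sets $\{g_n\neq0\}$ are pairwise disjoint, then $\big[\sum_ng_n\big]_\omega\le2\sup_n[g_n]_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\neq a'$ and $d:=\|a-a'\|$. As $\omega(r)$ is non-decreasing and $\omega(r)/r$ is non-increasing, we have $\omega(\ell)\min\{1,d/\ell\}\le\omega(d)$. Hence
\begin{equation*}
\|(\varphi g)(a)-(\varphi g)(a')\|\le c_1[g]_\omega\,\omega(d)+c_1c_2\,\omega(\ell)\min\{2,d/\ell\}\le c_1([g]_\omega+2c_2)\,\omega(d)\,,
\end{equation*}
which is (a). For (b), observe that at most two of the differences $g_n(a)-g_n(a')$ are non-zero.
\end{proof}

\end{document}
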